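# Weyl laws for Forelli–Rudin operators on the Gaussian Hilbert ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hou and Yu determined the Schatten classes containing the Forelli–Rudin operators $T$ and $S$ on the unit ball of $\ell^2$. We determine the asymptotics of the singular values, with exact constants. For $T$ we prove a pointwise Weyl law governed by an entropy of the covariance. For $S$ and power-law covariances we prove a Weyl law in logarithmic mean. Its order differs from that of $T$ when the kernel exponent is negative. We deduce the Dixmier–Macaev threshold and the Dixmier traces. We also characterize $L^p$–$L^q$ compactness for every covariance.

## 1. Known and new results

Let $\vartheta_1\ge\vartheta_2\ge\dots>0$ be summable. Let $P$ be the measure on complex $\ell^2$ whose coordinates are independent rotation-invariant Gaussians with $\mathbb E|z_j|^2=\vartheta_j$. Let $B$ be the open unit ball, and put
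$$\mu=P|_B,\qquad \delta(z)=1-\|z\|^2,\qquad L^p_\alpha=L^p(\delta^\alpha\mu),\qquad w=\langle z,y\rangle .$$
For real $a,b,c$ define
$$Tf(z)=\delta(z)^a\int_B\frac{\delta(y)^bf(y)}{(1-w)^c}\,d\mu(y),\qquad Sf(z)=\delta(z)^a\int_B\frac{\delta(y)^bf(y)}{|1-w|^c}\,d\mu(y).$$

### Previous results

The best previous results are those of Hou and Yu [HY, Theorems 1.2 and 1.3]. They characterize boundedness $L^p_\alpha\to L^q_\beta$. With
$$u=a+\beta/2,\qquad v=b-\alpha/2,\qquad t=u+v,$$
both operators are bounded $L^2_\alpha\to L^2_\beta$ exactly when $u,v>-1/2$. In that case, for non-polynomial kernels, they prove that the operator belongs to:

- every Schatten class $\mathcal S_r$ with $r>1$;
- no $\mathcal S_r$ with $r<1$;
- $\mathcal S_1$ exactly when $c<t+1$, and then $T$ and $S$ have the same trace.

These criteria do not give the order of the singular values, and they do not depend on $\vartheta$.

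On finite-dimensional balls, compactness, Macaev classes and Dixmier traces were studied by Ding and Fan [DF]. Wortsman and Loureiro [WL] estimate, up to logarithmic factors, the eigenvalues of polynomial inner-product kernels under anisotropic Gaussian measures. I know of no previous singular value asymptotics for the operators considered here.

### New results

Except in Theorem 4, we assume $u,v>-1/2$, and $s_N$ denotes the $N$th singular value from $L^2_\alpha$ to $L^2_\beta$. Let $h$ be the continuous density of $\|z\|^2$ under $P$. Put
$$K_0=\sqrt{\Gamma(2u+1)\Gamma(2v+1)},\qquad K=h(1)K_0,\qquad A_n(d)=(d)_n/n!,$$
$$g(x)=(1+x)\log(1+x)-x\log x,\qquad H(\lambda)=\sum_jg(\lambda\vartheta_j).$$
Our regularity hypothesis is that, for some $\gamma>1$ and some $C$,
$$k^\gamma\vartheta_k\le Cj^\gamma\vartheta_j\qquad(j\le k).\tag{R}$$
It allows power, exponential and superexponential decay. We write $\rho=1/\gamma$.

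**Theorem 1.** Assume (R) and $c\notin\{0,-1,-2,\dots\}$. Define $\lambda_N$ by $H(\lambda_N)=\log N$. Then
$$s_N(T)\sim\frac K{|\Gamma(c)|}\,\frac{\lambda_N^{\,c-t-2}}{N\,H'(\lambda_N)}.$$

For example, if $\vartheta_j=e^{-j}$, then $H(\lambda)=\frac12\log^2\lambda+\frac12\log\lambda+O(1)$ and
$$s_N(T)\sim\frac K{|\Gamma(c)|}\,\frac{\exp\big((c-t-1)(\sqrt{2\log N}-\frac12)\big)}{N\sqrt{2\log N}}.$$

Next consider power laws:
$$\vartheta_j\sim\kappa j^{-\gamma},\qquad\kappa>0,\ \gamma>1.\tag{P}$$
Then $H(\lambda)\sim\Theta\lambda^\rho$ and $\lambda H'(\lambda)\sim\rho H(\lambda)$, where
$$\Theta=\int_0^\infty g(\kappa s^{-\gamma})\,ds=\frac{\pi\kappa^\rho}{(1-\rho)\sin\pi\rho}.$$
Theorem 1 becomes
$$s_N(T)\sim C_T\frac{(\log N)^{\nu-1}}N,\qquad\nu=\gamma(c-t-1),\qquad C_T=\frac{K\gamma\Theta^{-\nu}}{|\Gamma(c)|}.\tag{1.1}$$

For $S$ we need an entropy in two variables. For $x,x'\ge0$ put
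$$a_\pm(x,x')=\tfrac12\Big(\sqrt{1+2(x+x')+(x-x')^2}-1\pm(x-x')\Big),$$
$$\mathcal H(x,x')=\sum_\pm\int_0^\infty g\big(a_\pm(\kappa xs^{-\gamma},\kappa x's^{-\gamma})\big)\,ds .$$
The function $\mathcal H$ is continuous, symmetric and homogeneous of degree $\rho$, with $\mathcal H(1,0)=\Theta$. For fixed $x-x'$ it is strictly increasing in $x+x'$.

**Theorem 2.** Assume (P) and $d=c/2\notin\{0,-1,-2,\dots\}$. For every $\omega>1$, as $L\to\infty$,
$$\sum_{e^L<N\le e^{\omega L}}s_N(S)\sim C_S\int_L^{\omega L}x^{\nu_S-1}\,dx.$$
If $c>0$, then
$$\nu_S=\nu,\qquad C_S=\frac{K\gamma}{\Gamma(d)^2}\int_0^1\big(x(1-x)\big)^{d-1}\mathcal H(x,1-x)^{-\nu}\,dx .$$
If $c<0$, then
$$\nu_S=\nu+|d|,\qquad C_S=\frac{2K\gamma\Theta^{-\nu}}{|\Gamma(d)|}\big(\rho(1-\rho)\big)^{|d|}\sum_{r\ge0}|A_r(d)| .$$

**Corollary 3.** Assume (P) and that the kernel in question is not a polynomial.

1. For real $r$, the series $\sum_{N\ge2}s_N(\log N)^r$ converges for $T$ exactly when $r<\gamma(t+1-c)$. It converges for $S$ exactly when $r<\gamma(t+1-c)+\min(c,0)/2$.
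2. For either operator, $\sum_{j\le N}s_j=O(\log N)$ exactly when $c\le t+1+1/\gamma$.
3. At $c=t+1+1/\gamma$, the quotient $\sum_{j\le N}s_j/\log N$ tends to $C_T$ for $T$ and to $C_S$ for $S$. Moreover $0<C_S<C_T$.

The case $r=0$ of part 1 is the trace-class criterion of [HY]. Part 3 shows that $|T|$ and $|S|$ have different Dixmier traces.

**Theorem 4.** Let $\vartheta$ be any positive summable sequence and let $1\le p,q\le\infty$. Suppose that $T$ or $S$ is bounded $L^p_\alpha\to L^q_\beta$. Then it is compact if and only if $(p,q)\ne(1,\infty)$ or $c=0$.

**Scope.** The classification in [HY] holds for every summable $\vartheta$, whereas Theorems 1 and 2 require regularity. Some hypothesis is necessary, since $H\equiv\infty$ when $\sum\vartheta_j\log(1/\vartheta_j)=\infty$. I do not prove pointwise asymptotics for $S$.

**Method.** We read the singular values of each degree as a probability distribution and apply a limit theorem. This idea was used for tensor products by Lifshits and Tulyakova [LT]. The band-limited smoothing in Lemma 7 follows Stone's method for local limit theorems [St]. Section 6 uses the classical Landau levels.

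## 2. Preliminaries

We write $\|\cdot\|_1$ for the trace norm and identify integral operators with their kernels. The symbol $f\circ A$ denotes the pointwise product of kernels. Constants may depend on $\vartheta,u,v,c$.

We use three facts from [HY, Theorem 2.7 and Section 4].

First, $h$ is bounded, $h(1)>0$, and for $s>-1$,
$$\int_B\delta^s\|z\|^{2k}d\mu\sim h(1)\Gamma(s+1)k^{-s-1}.\tag{2.1}$$

Second, the nonzero singular values of $T$ are indexed by finitely supported multi-indices $\eta$. With $n=|\eta|$, they are
$$\sigma_\eta=|A_n(c)|\sqrt{m_{2u}(\eta)m_{2v}(\eta)},\qquad m_s(\eta)=\frac{n!}{\eta!}\int_B\delta^s|z^\eta|^2d\mu.\tag{2.2}$$

Third, after unitary identification of both weighted spaces with $L^2(\mu)$,
$$S=\sum_{n,m\ge0}A_n(d)A_m(d)R_{n,m},\qquad R_{n,m}=\delta(z)^u\delta(y)^vw^n\bar w^m.\tag{2.3}$$
The series converges absolutely in Hilbert–Schmidt norm.

We also use the standard bound for kernels built from Hilbert-space-valued functions:
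$$\big\|\langle F(z),G(y)\rangle\big\|_1\le\|F\|_{L^2}\|G\|_{L^2}.\tag{2.4}$$
It implies $\|f\circ A\|_1\le\sup_zf(z,z)\,\|A\|_1$ for continuous positive definite kernels $f$.

Fix $\rho'\in(\rho,1)$ and put $s_0=(1-\rho')/4$.

**Lemma 5.** Let $\pi$ be the law of independent geometric variables $\eta_j\in\{0,1,\dots\}$ with means $x_j$. Suppose $\mathcal M=\sum\min(1,x_j)^{\rho'}<\infty$, and put $W=-\log\pi(\eta)-\sum g(x_j)$. Then $\psi(\zeta)=\log\mathbb Ee^{\zeta W}$ is analytic in $|\zeta|<2s_0$, where $|\psi''|\le C\mathcal M$. In particular,
$$\sum_\eta\pi(\eta)^{1-s}\le\exp\Big(s\sum_j g(x_j)+Cs^2\mathcal M\Big)\qquad(|s|\le s_0).\tag{2.5}$$

*Proof.* Omit the indices with $x_j=0$. Put $q_j=x_j/(1+x_j)$ and $\epsilon_j=-\log q_j$. Then $W=\sum\epsilon_j(\eta_j-x_j)$, so $\psi(0)=\psi'(0)=0$. Also
$$\psi''(\zeta)=\sum_j\frac{\epsilon_j^2q_j^{1-\zeta}}{(1-q_j^{1-\zeta})^2}.$$
The $j$th term has modulus at most $C(1+\epsilon_j)^2q_j^{1-2s_0}\le C'q_j^{\rho'}$. ∎

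## 3. Proof of Theorem 1

For $\lambda>0$ take $x_j=\lambda\vartheta_j$ in Lemma 5. Write $\pi_\lambda$ for the resulting law, and keep the notation $q_j,\epsilon_j,W$. Define
$$\mathcal N(\lambda)=\#\{j:x_j\ge1\},\qquad D(\lambda)=\sum q_j,\qquad V(\lambda)=\operatorname{Var}W=\sum x_j(1+x_j)\epsilon_j^2 .$$
Note that $\lambda H'(\lambda)=\sum x_j\epsilon_j$.

Applying (R) with $j=\mathcal N(\lambda)+1$ gives $\mathcal N(x\lambda)\le Cx^\rho\mathcal N(\lambda)$ for $x\ge1$ and $\lambda\ge1/\vartheta_1$. Dyadic summation then gives, for large $\lambda$,
$$\mathcal M\asymp D\asymp V\asymp\lambda H'\asymp\mathcal N,\qquad\mathcal N(\lambda)\to\infty,\qquad\mathcal N(\lambda)=O(\lambda^\rho).\tag{3.1}$$
Each of $V$ and $\lambda H'$ has the form $\sum f(x_j)$ with $|xf'(x)|\le Cf(x)$. Hence they change by a factor $1+o(1)$ when $\lambda$ does.

### 3.1. Singular values as probabilities

Put
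$$\mathfrak b(\lambda)=K_0\lambda^{c-t-1}/|\Gamma(c)|,\qquad \tilde\sigma_\eta=\mathfrak b(n)\pi_n(\eta)\quad(n=|\eta|\ge1).$$
With $\lambda=n$, let $Y=\sum(1-q_j)\eta_j$. Call $\eta$ *typical* if $|Y-D(n)|\le n^{(1+\rho)/4}$.

**Lemma 6.** We always have $\sigma_\eta\le C\sqrt n\,\tilde\sigma_\eta$. As $n\to\infty$, $\sigma_\eta/\tilde\sigma_\eta\to1$ uniformly over typical $\eta$ of degree $n$. The atypical $\eta$ of degree $n$ have $\pi_n$-probability $O(\exp(-n^{(1-\rho)/4}))$.

*Proof.* The measure $n^n|z^\eta|^2e^{-n\|z\|^2}dP/\eta!$ has mass $\pi_n(\eta)$. After normalization, it makes the $n|z_j|^2$ independent gamma variables of shape $\eta_j+1$ and scale $q_j$. Let $Z$ be their sum and $f_\eta$ its density. Then
$$m_s(\eta)=n^{-s}\pi_n(\eta)\,\frac{n!e^n}{n^n}\int_0^\infty x^se^{-x}f_\eta(n-x)\,dx.\tag{3.2}$$
Since $f_\eta\le1/q_1\le C$, the first assertion follows from Stirling's formula and $|A_n(c)|\sim n^{c-1}/|\Gamma(c)|$.

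We have $\mathbb EZ=n-Y+D$ and $n-2Y\le\operatorname{Var}Z\le n+D$. For typical $\eta$, therefore, $\mathbb EZ=n+o(\sqrt n)$ and $\operatorname{Var}Z\sim n$.

The characteristic function of $Z$ is $\prod(1-i\xi q_j)^{-\eta_j-1}$. Its logarithm differs from its quadratic Taylor polynomial by $O(|\xi|^3\operatorname{Var}Z)$. Its modulus is at most $(1+\xi^2)^{-\operatorname{Var}Z/2}$, because $\log(1+q^2\xi^2)\ge q^2\log(1+\xi^2)$.

By Fourier inversion, $\sqrt{2\pi n}f_\eta(n-x)$ is bounded and tends to $1$ for each fixed $x$, uniformly over typical $\eta$. Now (3.2) gives the second assertion.

Finally, for $|s|\le1/4$,
$$\mathbb Ee^{s(1-q_j)\eta_j}=\frac{1-q_j}{1-q_je^{s(1-q_j)}}=\exp\big(q_js+O(q_js^2)\big).$$
Chernoff's bound with $s=\pm n^{-\rho/2}$ gives the last assertion. ∎

### 3.2. A local limit theorem

Define a measure on $\mathbb R$ by $\mathfrak m_n(I)=n\,\pi_n(W\in I,\ |\eta|=n)$. Put
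$$Q_n(y)=\int_{x<y}e^{x-y}\,d\mathfrak m_n(x),$$
and let $\varphi$ be the standard normal density.

**Lemma 7.** Uniformly in $y\in\mathbb R$,
$$\sqrt{V(n)}\,Q_n(y)=h(1)\varphi\big(y/\sqrt{V(n)}\big)+o(1).\tag{3.3}$$
For large $n$ and $0\le s\le s_0$,
$$Q_n(y)\le C\mathcal N(n)^{-1/2}\exp\big(-s|y|+Cs^2\mathcal N(n)\big).\tag{3.4}$$

*Proof.* Abbreviate $V=V(n)$ and $\mathcal N=\mathcal N(n)$. Set
$$\Phi_n(\zeta)=\int e^{\zeta x}d\mathfrak m_n(x)=\frac n{2\pi}\int_{-\pi}^\pi e^{-in\theta}\,\mathbb Ee^{\zeta W+i\theta|\eta|}\,d\theta .$$

*Decay.* Fix $\Xi\ge1$. We claim that for $|s|\le s_0$, $|\xi|\le\Xi$ and large $n$,
$$|\Phi_n(s+i\xi)|\le C\exp(Cs^2\mathcal N-c_\Xi\xi^2\mathcal N),\qquad c_\Xi>0.\tag{3.5}$$
The modulus of the integrand equals $\mathbb Ee^{sW}$ times
$$\prod_j\Big(1+\frac{\sin^2((\theta+\xi\epsilon_j)/2)}{\sinh^2((1-s)\epsilon_j/2)}\Big)^{-1/2}.$$
By (R), there is an integer $M$ with $\vartheta_{Mj}\le\vartheta_j/8$ for all $j$. Let $J=\lfloor\mathcal N(n/\Xi)/(2M)\rfloor$, so that $J\asymp_\Xi\mathcal N$.

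For $j\le2MJ$ we have $1/(2x_j)\le\epsilon_j\le1/x_j\le1/\Xi$. Hence $\epsilon_{MJ}\ge4\epsilon_J$, and the $j$th factor is at most $(1+c_0(\theta/\epsilon_j+\xi)^2)^{-1/2}$ with $c_0>0$. There are two cases.

- If $|\theta|\ge2|\xi|\epsilon_J$, then $|\theta/\epsilon_j+\xi|\ge|\xi|$ for $3\le j\le J$.
- Otherwise $|\theta/\epsilon_j+\xi|\ge|\xi|/2$ for $MJ\le j\le2MJ$.

In both cases the product over $j\ge3$ is at most $e^{-c_\Xi\xi^2\mathcal N}$. The product of the first two factors has $\theta$-integral $O(1/n)$, by Cauchy–Schwarz. Together with Lemma 5 this proves (3.5).

*Limit.* Lemma 5 and Cauchy's estimate give $\psi'''=O(V)$ near $0$. Thus $W/\sqrt V$ is asymptotically standard normal.

For fixed $J_0$, the sum $\sum_{j\le J_0}\eta_j/n$ converges in law to $\sum_{j\le J_0}|z_j|^2$. The rest of $|\eta|/n$ has mean $\sum_{j>J_0}\vartheta_j$, while the first $J_0$ terms of $W$ have bounded variance. Letting $J_0\to\infty$, we see that $(|\eta|/n,W/\sqrt V)$ converges in law to an independent pair with densities $h$ and $\varphi$.

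Substitute $\theta=\theta'/n$ in $\Phi_n(i\xi/\sqrt V)$. The first two factors give the majorant $C/(1+\theta'^2)$. Dominated convergence and Fourier inversion for $h$ yield
$$\Phi_n(i\xi/\sqrt V)\to h(1)e^{-\xi^2/2}.\tag{3.6}$$

*Smoothing.* Let $f\in L^1(\mathbb R)$ be continuous with compactly supported Fourier transform. By Fourier inversion, (3.5) and (3.6),
$$\sqrt V\int f(x-y)\,d\mathfrak m_n(x)=h(1)\varphi(y/\sqrt V)\int f+o(1)$$
uniformly in $y$. The function $e^x1_{x<0}$ has majorants and minorants in this class that are arbitrarily close to it in $L^1$ [GV; MV, §8.3]. This proves (3.3).

Applying (3.5) to a band-limited majorant of $1_{[0,1]}$ gives
$$\mathfrak m_n([y,y+1])\le C\mathcal N^{-1/2}e^{-sy+Cs^2\mathcal N}\qquad(|s|\le s_0).$$
Since $s_0<1$, summing over unit intervals proves (3.4). ∎

### 3.3. Counting

Put $\tilde H=H-\log\mathfrak b$. By (3.1), $\tilde H'\sim H'$. For large $L$ define $\lambda$ by $\tilde H(\lambda)=L$, and set
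$$E(L)=\frac{h(1)\mathfrak b(\lambda)}{\lambda H'(\lambda)}.$$
Changing $L$ by $O(1)$ changes $\lambda$ and $E(L)$ by factors $1+o(1)$. We show that
$$\#\{\eta:\sigma_\eta>e^{-L}\}\sim e^LE(L).\tag{3.7}$$

Consider the indices with $\max(\sigma_\eta,\tilde\sigma_\eta)>e^{-L-1}$. By Lemma 6 and (2.5), the number of them of degree less than $\sqrt\lambda$ is at most
$$\lambda^Ce^L\exp\Big(-s_0\big(L-H(\sqrt\lambda)\big)+C\mathcal N(\sqrt\lambda)\Big).$$
Since $L-H(\sqrt\lambda)\gtrsim\mathcal N(\sqrt\lambda)\log\lambda$, this is $O(e^L\lambda^{-A})$ for every $A$. The number of atypical ones of degree at least $\sqrt\lambda$ is at most
$$Ce^L\sum_{n\ge\sqrt\lambda}\sqrt n\,\mathfrak b(n)\exp(-n^{(1-\rho)/4}),$$
which satisfies the same bound. Both counts are $o(e^LE(L))$.

On the remaining indices $\sigma_\eta/\tilde\sigma_\eta\to1$ uniformly. It therefore suffices to prove (3.7) for $\tilde\sigma_\eta$ with $|\eta|\ge\sqrt\lambda$. With $y_n=L-\tilde H(n)$, that count is exactly
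$$e^L\sum_{n\ge\sqrt\lambda}\frac{\mathfrak b(n)}nQ_n(y_n).\tag{3.8}$$

If $n\ge\sqrt\lambda$ and $n\notin[\lambda/2,2\lambda]$, then
$$|y_n|\asymp\Big|\int_\lambda^n\mathcal N(x)\frac{dx}x\Big|\gtrsim\mathcal N(n)+\mathcal N(\lambda)+\mathcal N(\sqrt\lambda)\,|\log(n/\lambda)| .$$
By (3.4) with a small fixed $s$, these terms contribute $O(e^L\mathfrak b(\lambda)e^{-c_1\mathcal N(\lambda)})$ for some $c_1>0$. This is negligible.

For $n\in[\lambda/2,2\lambda]$, use (3.4) with $s=V(\lambda)^{-1/2}$ to get
$$Q_n(y_n)\le CV(\lambda)^{-1/2}e^{-|y_n|/\sqrt{V(\lambda)}}.$$
Consecutive $y_n$ in this range differ by an amount comparable to $H'(\lambda)=o(1)$. Where $|y_n|=O(\sqrt{V(\lambda)})$, we have $n\sim\lambda$, and the differences are asymptotic to $H'(\lambda)$. By (3.3), the sum (3.8) is thus a dominated Riemann sum, asymptotic to $e^LE(L)\int\varphi$. This proves (3.7).

Take $L=-\log s_N(T)$. Applying (3.7) at $L$ and at $L+\varepsilon$, and letting $\varepsilon\downarrow0$, gives $s_N(T)\sim E(L)/N$. Consequently
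$$\log N=H(\lambda)-\log(\lambda H'(\lambda))+O(1)=H(\lambda)+o(\mathcal N(\lambda)).$$
Hence $\lambda_N\sim\lambda$, and Theorem 1 follows. ∎

## 4. Locating the singular values of $R_{n,m}$

Assume (P) in Sections 4–6, and write $k=n+m$. Put
$$\operatorname{Head}_N(A)=\sum_{j\le N}s_j(A),\qquad\operatorname{Tail}_N(A)=\sum_{j>N}s_j(A).$$
The first is a norm. The second is the trace-norm distance to the operators of rank at most $N$.

The next lemma says that the trace norm of $R_{n,m}$ is carried by indices $j$ with $\log j\approx\mathcal H(n,m)$.

**Lemma 8.** For each $\varepsilon\in(0,1)$ there are $c_1,C>0$ such that
$$\operatorname{Tail}_N(R_{n,m})\le CN^{-c_1}\quad\text{if }\mathcal H(n,m)\le(1-\varepsilon)\log N,$$
$$\operatorname{Head}_N(R_{n,m})\le Ce^{-c_1k^\rho}\quad\text{if }\mathcal H(n,m)\ge(1+\varepsilon)\log N.$$

*Proof.* On $L^2(P)$ consider the positive operator of trace one
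$$\mathcal G_{n,m}=\exp\Big(nw+m\bar w-\tfrac k2(\|z\|^2+\|y\|^2)\Big).$$
Mehler's formula for complex Hermite polynomials [Is, Theorem 3.3] says that, for $0\le q_\pm<1$, the kernel
$$\exp\frac{q_+z\bar y+q_-\bar zy-\frac12(1+q_+q_-)(|z|^2+|y|^2)}{1-q_+q_-}$$
on $L^2(\mathbb C)$ has eigenvalues proportional to $q_+^rq_-^{r'}$, for $r,r'\ge0$.

Let $x=n\vartheta_j$ and $x'=m\vartheta_j$. The $j$th factor of $\mathcal G_{n,m}$, transported to Lebesgue measure, is a multiple of
$$\exp\Big(xz\bar y+x'\bar zy-\tfrac12(1+x+x')(|z|^2+|y|^2)\Big).$$
The numbers $a_\pm=a_\pm(x,x')$ satisfy $a_+(1+a_-)=x$ and $a_-(1+a_+)=x'$. So this factor is a dilate of Mehler's kernel with $q_\pm=a_\pm/(1+a_\pm)$.

The finite products of these factors converge to $\mathcal G_{n,m}$ in Hilbert–Schmidt norm. Its eigenvalues are therefore the probabilities of the product geometric law with means $a_\pm(n\vartheta_j,m\vartheta_j)$.

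These means are at most $k\vartheta_j$, so $\mathcal M=O(k^\rho)$ in Lemma 5. Dominated convergence of Riemann sums gives, uniformly in $n/k$,
$$H_{n,m}:=\sum_{j,\pm}g\big(a_\pm(n\vartheta_j,m\vartheta_j)\big)=\mathcal H(n,m)+o(k^\rho).$$
For $0<s\le s_0$, the bound $s_N(\mathcal G_{n,m})\le1/N$, Hölder's inequality and (2.5) give
$$\operatorname{Tail}_N(\mathcal G_{n,m})\le N^{-s}e^{sH_{n,m}+Cs^2k^\rho},\qquad\operatorname{Head}_N(\mathcal G_{n,m})^{1+s}\le N^se^{-sH_{n,m}+Cs^2k^\rho}.$$
Since $\mathcal H(n,m)\asymp k^\rho$, a small $s=s(\varepsilon)$ proves both assertions for $\mathcal G_{n,m}$.

For $0<\tau\le1$, let $R^\tau$ be the compression of $R_{n,m}$ to $\{\delta\ge\tau\}$. By (2.4),
$$\|R_{n,m}-R^\tau\|_1\le C\tau^{\min(u,v)+1/2}.$$
The kernel $e^{nw+m\bar w}-\frac{n^nm^m}{n!m!}w^n\bar w^m$ is positive definite. Also $\delta^u,\delta^v\le\tau^{-1/2}$ on $\{\delta\ge\tau\}$. The min–max principle and Stirling's formula give
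$$s_j(R^\tau)\le C\tau^{-1}(k+1)\,s_j(\mathcal G_{n,m}).$$
Take $\tau=N^{-c_1/2}$ in the first case and $\tau=e^{-c_1k^\rho/2}$ in the second. The lemma follows with a smaller $c_1$. ∎

Write $\mathcal W(A)=\sum_{e^L<j\le e^{\omega L}}s_j(A)$, and put $N=\lfloor e^L\rfloor$, $N'=\lfloor e^{\omega L}\rfloor$. Then
$$|\mathcal W(A)-\mathcal W(A')|\le2\operatorname{Head}_{N'}(A-A')\le2\|A-A'\|_1.\tag{4.1}$$

**Lemma 9.** Fix $\omega>1$ and a small $\varepsilon>0$. Let $S^-,S^0,S^+$ be any subsums of (2.3) whose indices satisfy, respectively,
$$\mathcal H\le(1-\varepsilon)L,\qquad(1+\varepsilon)L\le\mathcal H\le(1-\varepsilon)\omega L,\qquad\mathcal H\ge(1+\varepsilon)\omega L.$$
Then $\mathcal W(S^-+S^0+S^+)=\|S^0\|_1+O(e^{-c_2L})$ for some $c_2>0$.

*Proof.* The coefficients in (2.3) grow at most polynomially. By Lemma 8, $\operatorname{Head}_{N'}(S^+)$ and $\operatorname{Head}_{2N}(S^0)$ are exponentially small in $L$.

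The sums $S^-$ and $S^-+S^0$ have $L^{O(1)}$ terms. Approximating each term by an operator of rank at most $N^{1-\varepsilon/2}$, respectively $N'^{\,1-\varepsilon/2}$, shows that $\operatorname{Tail}_N(S^-)$ and $\operatorname{Tail}_{N'}(S^-+S^0)$ are exponentially small too.

Up to such errors, the window sum equals $\operatorname{Tail}_N(S^-+S^0)$. This quantity lies between
$$\|S^0\|_1-\operatorname{Head}_{2N}(S^0)-\operatorname{Tail}_N(S^-)\quad\text{and}\quad\|S^0\|_1+\operatorname{Tail}_N(S^-).\qquad∎$$

It remains to compute trace norms. Say that $f$ has *frequency* $\ell$ if $f(\zeta z)=\zeta^\ell f(z)$ for $|\zeta|=1$. Let $P_\ell$ be the orthogonal projection onto such functions. Since $R_{n,m}=P_{n-m}R_{n,m}P_{n-m}$, trace norms add over distinct values of $n-m$.

## 5. Proof of Theorem 2 for $c>0$

Write $z=(z_1,z')$, and let $h_1$ be the exponential density of $|z_1|^2$, extended by zero to the negative axis. For $z\in B$ with $z_1\neq0$, let $\hat z$ be the unit vector obtained by increasing $|z_1|$ while keeping $\arg z_1$ and $z'$ fixed. In the coordinates $(\delta,\hat z)$,
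$$d\mu=e^{\delta/\vartheta_1}1_{\{\delta<|\hat z_1|^2\}}\,d\delta\,d\hat\mu,\qquad d\hat\mu=h_1(1-\|z'\|^2)\,dP(z')\,\frac{d\arg z_1}{2\pi}.$$
The measure $\hat\mu$ has mass $h(1)$. Multiplication by the square root of the density embeds $L^2(\mu)$ isometrically in $L^2(0,\infty)\otimes L^2(\hat\mu)$.

Put $f_{u,k}(\delta)=\delta^ue^{-k\delta/2}$. Let $\hat R_{n,m}$ be the kernel $w^n\bar w^m$ on $L^2(\hat\mu)$. It is positive and has trace $h(1)$.

**Lemma 10.** Under this embedding, uniformly as $k=n+m\to\infty$,
$$\Big\|R_{n,m}-|f_{u,k}\rangle\langle f_{v,k}|\otimes\hat R_{n,m}\Big\|_1=o(k^{-t-1}).$$
In particular, $\|R_{n,m}\|_1\sim Kk^{-t-1}$.

*Proof.* Let $\Psi(z)=z^{\otimes n}\otimes\bar z^{\otimes m}$. The two kernels are $\langle F_u,F_v\rangle$ and $\langle\tilde F_u,\tilde F_v\rangle$, where
$$F_u=\delta^ue^{\delta/(2\vartheta_1)}1_{\{\delta<|\hat z_1|^2\}}\Psi(z),\qquad\tilde F_u=f_{u,k}(\delta)\Psi(\hat z).$$
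By (2.1), $\|F_u\|^2\sim\|\tilde F_u\|^2=h(1)\Gamma(2u+1)k^{-2u-1}$.

Moreover $\langle\Psi(z),\Psi(\hat z)\rangle=\langle z,\hat z\rangle^k$. Here $0\le\langle z,\hat z\rangle\le1$, and $\langle z,\hat z\rangle=1-\delta/2+O(\delta^2)$ for fixed $\hat z$. Substituting $\delta=x/k$ and using dominated convergence gives $\langle F_u,\tilde F_u\rangle_{L^2}\sim\|\tilde F_u\|^2$.

Thus $\|F_u-\tilde F_u\|=o(k^{-u-1/2})$, and likewise for $v$. Apply (2.4). ∎

Now let $d>0$. For fixed $0<\omega_1<\omega_2$, Riemann summation gives
$$\sum_{\omega_1L\le\mathcal H(n,m)\le\omega_2L}A_n(d)A_m(d)\,Kk^{-t-1}\sim C_S\int_{\omega_1L}^{\omega_2L}x^{\nu-1}dx.\tag{5.1}$$
Indeed, $A_n(d)\sim n^{d-1}/\Gamma(d)$, and the singularities on the axes are integrable. The limiting integral is evaluated by writing $(n,m)=(kx,k(1-x))$ and using $\mathcal H=k^\rho\mathcal H(x,1-x)$ as a variable in place of $k$.

In Lemma 9, take all admissible terms. By Lemma 10 and (5.1), the omitted terms have total trace norm $O(\varepsilon L^\nu)$.

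Fix $\varepsilon'>0$. The map $(x,x')\mapsto(x-x',\mathcal H(x,x'))$ is continuous and injective on the compact set $\{1\le\mathcal H\le2\}$, so its inverse is uniformly continuous. By homogeneity, if $\omega$ is close enough to $1$, all terms of $S^0$ with a given frequency have $k\in[k_0,(1+\varepsilon')k_0]$ for some $k_0$.

For these terms apply Lemma 10, and replace $f_{u,k},f_{v,k}$ by $f_{u,k_0},f_{v,k_0}$. The relative trace-norm error in each term is $O(\varepsilon')+o(1)$. The resulting sum is a single rank-one operator tensored with a sum of positive operators. Its trace norm is therefore the sum of the trace norms of its terms. Adding over frequencies gives
$$\|S^0\|_1=\big(1+O(\varepsilon')+o(1)\big)\sum_{\text{terms of }S^0}A_n(d)A_m(d)\,Kk^{-t-1}.$$

Use Lemma 9, (4.1) and (5.1), and let $\varepsilon\downarrow0$. This proves the theorem up to a factor $1+O(\varepsilon')$ for all $\omega$ close enough to $1$. Any window is a finite union of such windows, and $\varepsilon'$ is arbitrary. ∎

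## 6. Proof of Theorem 2 for $c<0$

For $c<0$ the terms of a given frequency cancel to leading order. Lemma 11 identifies what remains. In this section $\ell\to\infty$, $x_j=\ell\vartheta_j$, $q_j=x_j/(1+x_j)$, and
$$D=\sum_j q_j\sim(\kappa\ell)^\rho\int_0^\infty\frac{ds}{1+s^\gamma}=\rho(1-\rho)\Theta\ell^\rho.\tag{6.1}$$

**Lemma 11.** Let $U=1-\frac\ell D(1-|w|^2)$. For every fixed polynomial $\mathsf p(x)=\sum p_rx^r$,
$$\|\mathsf p(U)\circ R_{\ell,0}\|_1=\Big(K\sum_r|p_r|+o(1)\Big)\ell^{-t-1}.$$

*Proof.* Write $\mathcal G=\mathcal G_{\ell,0}=\bigotimes_jG_j$, and put $\phi_u=1_B\delta^ue^{-\ell\delta/2}$. Call a kernel *invariant* if it is unchanged by $(z,y)\mapsto(\zeta z,\zeta y)$ for $|\zeta|=1$. For an invariant kernel $\mathcal K$ define
$$\mathcal T\mathcal K=\frac{\ell!\,e^\ell}{\ell^\ell}\,P_\ell\,\phi_u\mathcal K\phi_v .$$
Since $\phi_u\mathcal G\phi_v=\delta(z)^u\delta(y)^ve^{\ell(w-1)}$, we have $\mathcal T\mathcal G=R_{\ell,0}$.

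**Step 1: reduction to the Gaussian kernel.** Put
$$\Delta=2-w-\bar w=\|z-y\|^2+\delta(z)+\delta(y).$$
Write $P_\ell$ as a contour integral over rotations, use the rotated $w$ as the variable, and move the contour to $|\zeta|=1$. On that circle,
$$2-\zeta-|w|^2/\zeta=|1-\zeta|^2+(1-|w|^2)\bar\zeta .$$
Consequently
$$\mathcal T(\Delta^r\circ\mathcal G)=\sum_{m\le r}\beta_{rm}(1-|w|^2)^m\circ R_{\ell,0},$$
$$\beta_{rm}=\binom rm\frac{\ell!}{\ell^\ell}\int_{|\zeta|=1}e^{\ell\zeta}\zeta^{-\ell-m}|1-\zeta|^{2(r-m)}\frac{|d\zeta|}{2\pi}.$$
Here $\beta_{rr}=\ell!\,\ell^r/(\ell+r)!\to1$. Also $\beta_{rm}=O(\ell^{m-r})$, since $|e^{\ell\zeta}|=e^{\ell-\ell|1-\zeta|^2/2}$.

As $D\to\infty$, the triangular matrix $(\beta_{rm}(\ell/D)^{r-m})_{r,m\le\deg\mathsf p}$ tends to the identity. It therefore suffices to prove, for every $\mathsf p$, that
$$\big\|\mathcal T\big(\mathsf p(1-\ell\Delta/D)\circ\mathcal G\big)\big\|_1=\Big(K\sum_r|p_r|+o(1)\Big)\ell^{-t-1}.\tag{6.2}$$

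**Step 2: a bound for $\mathcal T$.** Let $\mathcal A$ be a continuous invariant positive definite kernel in the first two coordinates, with $|\mathcal A(z,y)|\le Ce^{-\ell\|z-y\|^2/4}$ on $\mathbb C^2\times\mathbb C^2$. Let $\mathcal K$ be an invariant trace-class operator in the other coordinates. We claim that
$$\|\mathcal T(\mathcal A\otimes\mathcal K)\|_1\le C'\ell^{-t-1}\|\mathcal K\|_1.\tag{6.3}$$

By the singular value decomposition in each frequency, we may assume that $\mathcal K=|f\rangle\langle f'|$, with unit vectors of the same frequency $k$. Then $P_\ell$ replaces $\mathcal A$ by its part $\mathcal A_{\ell-k}$ of frequency $\ell-k$. This part is positive definite, and
$$\mathcal A_{\ell-k}(z,z)\le\int_{|\zeta|=1}|\mathcal A(\zeta z,z)|\frac{|d\zeta|}{2\pi}\le C\big(\ell(|z_1|^2+|z_2|^2)\big)^{-1/2}.$$
The density of $|z_1|^2+|z_2|^2$ at $x$ is $O(x)$. Hence, uniformly in the other coordinates,
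$$\int\phi_u^2\,\mathcal A_{\ell-k}(z,z)\,dP(z_1,z_2)\le C\ell^{-1/2}\int_0^\infty\delta^{2u}e^{-\ell\delta}d\delta=C'\ell^{-2u-3/2}.$$
Now (2.4) and Stirling's formula give (6.3).

The argument applies to all $u,v>-1/2$. So (6.3) remains true when fixed powers of $\ell\delta(z)$ and $\ell\delta(y)$ are inserted.

**Step 3: Landau levels.** Consider one coordinate, drop the index $j$, and rescale by $\sqrt\ell$. Then $G=e^{z\bar y-|z|^2/2-|y|^2/2}$ and $\mathbb E|z|^2=x$. Put
$$\tau=q-|z-y|^2,\qquad\hat G=q^{-1}\big[(\bar z-q\bar y)(y-qz)+q^2\big]\circ G.$$
We have
$$q\hat G=\sum_{n\ge0}\frac{|\psi_n\rangle\langle\psi_n|}{n!},\qquad\psi_n=(\bar zz^n-qnz^{n-1})e^{-|z|^2/2}.$$
Each $\psi_n$ is orthogonal to every $z^me^{-|z|^2/2}$. Thus $\hat G$ is positive, and its range is orthogonal to that of $G$. Its trace is $((1-q)^2x+q^2)/q=1$.

Let $\mathsf n$ be the operator that multiplies by the frequency, so that $\mathsf nG=G\mathsf n=z\bar y\circ G$. Expanding the kernels gives
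$$\tau\circ G=q\hat G+E,\qquad E=\Lambda G+G\Lambda,\tag{6.4}$$
where
$$\Lambda=\tfrac12(1-q^2)(\mathsf n-x)-(1-q)(|z|^2-x).$$
In the state $G$, the operator $\mathsf n$ has a geometric distribution and $|z|^2$ has an exponential distribution, both with mean $x$. Therefore
$$\operatorname{Tr}(\Lambda G)=0,\qquad\operatorname{Tr}(\Lambda^2G)\le4q.\tag{6.5}$$

We also have
$$\|\tau^r\circ G\|_1\le C_rq\qquad(r\ge1).\tag{6.6}$$
For $x\le1$, expand $\tau^r$ in monomials and use (2.4). For $x\ge1$, expand it in the Laguerre polynomials $L_m(|z-y|^2)$. The kernels $L_m(|z-y|^2)\circ G$ have diagonal $1$. They are positive definite because
$$m!\,L_m(|z-y|^2)e^{z\bar y}=(\bar z-\partial_z)^m(y-\partial_{\bar y})^me^{z\bar y}.$$
This proves (6.6), and hence $\|E\|_1\le Cq$.

Return to all coordinates, with $\tau_j=q_j-\ell|z_j-y_j|^2$. Put $J=\lfloor\sqrt D\rfloor$ and
$$\Omega_r=\frac{r!}{D^r}\sum_{\substack{I\subset\{J+1,J+2,\dots\}\\|I|=r}}\ \bigotimes_{j\in I}q_j\hat G_j\otimes\bigotimes_{j>J,\ j\notin I}G_j.$$
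The $\Omega_r$ are positive, have mutually orthogonal ranges, and satisfy $\operatorname{Tr}\Omega_r\to1$. We claim that, in trace norm,
$$\Big(D^{-1}\sum_{j\ge3}\tau_j\Big)^r\circ\bigotimes_{j\ge3}G_j=\bigotimes_{3\le j\le J}G_j\otimes\Omega_r+O(D^{-1/2}).\tag{6.7}$$

Expand the power. By (6.6), the expansion converges absolutely in trace norm, and terms with a repeated index contribute $O(1/D)$. In the other terms insert (6.4).

Whenever a factor $E_j$ occurs, sum first over that index with the other indices fixed. By (6.5), for a product $G_I=\bigotimes_{j\in I}G_j$,
$$\Big\|\sum_{j\in I}(\Lambda_jG_I+G_I\Lambda_j)\Big\|_1\le2\Big\|\sum_{j\in I}\Lambda_jG_I^{1/2}\Big\|_{\mathcal S_2}\le4\sqrt D.$$
So all terms containing an $E_j$ contribute $O(D^{-1/2})$. The remaining terms with an index at most $J$ contribute $O(J/D)$. This proves (6.7).

Now
$$1-\ell\Delta/D=D^{-1}\Big(\sum_j\tau_j-\ell\delta(z)-\ell\delta(y)\Big).$$
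Expand its powers, and use the Laguerre expansion in coordinates $1$ and $2$. By (6.3) and (6.7), terms containing one of $\tau_1,\tau_2,\ell\delta(z),\ell\delta(y)$ contribute $O(\ell^{-t-1}/D)$ after applying $\mathcal T$. Hence, in trace norm,
$$\mathcal T\big(\mathsf p(1-\ell\Delta/D)\circ\mathcal G\big)=\mathcal T(G_1\otimes\mathcal K)+o(\ell^{-t-1}),\tag{6.8}$$
where $\mathcal K=G'\otimes\sum_rp_r\Omega_r$ and $G'=\bigotimes_{2\le j\le J}G_j$.

**Step 4: the levels remain orthogonal after applying $\mathcal T$.** In the coordinates $j\ge2$, let $X=\sum_{j\ge2}|z_j|^2$ and let $\mathsf k$ be the frequency operator. Put $\chi=(\mathsf k-\ell X)/\sqrt\ell$. These self-adjoint operators commute.

Write $\operatorname{Poi}(n;\lambda)=e^{-\lambda}\lambda^n/n!$, taken to be zero if $n<0$ or $\lambda<0$. We have $G_1=\sum_n|e_n\rangle\langle e_n|$, where $e_n$ has frequency $n$ and $|e_n|^2=\operatorname{Poi}(n;\ell|z_1|^2)$. Thus $\mathcal T(G_1\otimes\mathcal K)=M_u\mathcal KM_v^*$, where
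$$M_uf=(\ell!\,e^\ell\ell^{-\ell})^{1/2}\phi_u\,e_{\ell-k}\,f\qquad\text{for $f$ of frequency }k.$$
Integrating out $z_1$ gives $M_u^*M_u=\Gamma(2u+1)\ell^{-2u-1}F_{u,\ell}(X,\chi)^2$, where $F_{u,\ell}\ge0$ is given by
$$F_{u,\ell}^2=\frac{\ell!\,e^\ell}{\ell^\ell}\int_0^\infty\frac{x^{2u}e^{-x}}{\Gamma(2u+1)}\operatorname{Poi}\big(\ell-\mathsf k;\ell(1-X)-x\big)\,h_1\Big(1-X-\frac x\ell\Big)dx .$$
By polar decomposition,
$$\|\mathcal T(G_1\otimes\mathcal K)\|_1=K_0\ell^{-t-1}\|F_{u,\ell}\,\mathcal K\,F_{v,\ell}\|_1.\tag{6.9}$$

The bounds $\operatorname{Poi}(n;\lambda)\le C(1+\lambda)^{-1/2}$ and $1+\lambda+x\le(1+\lambda)(1+x)$ give
$$F_{u,\ell}^2\le C(1-X)^{-1/2}1_{X<1}.\tag{6.10}$$
The local limit theorem for the Poisson law gives
$$F_{u,\ell}^2-F^2\to0,\qquad F(X,\chi)^2=\frac{h_1(1-X)}{\sqrt{1-X}}\,e^{-\chi^2/(2(1-X))}1_{X<1}.$$
For each $\varepsilon>0$ this convergence is uniform on $X\le1-\varepsilon$, and $F$ is uniformly continuous there.

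Split $X=X'+X''$ and $\chi=\chi'+\chi''$ according to $2\le j\le J$ and $j>J$. The positive operator $G'\otimes\Omega_r$ defines a joint spectral distribution for these four commuting operators. It is a mixture of product distributions.

We need moments in one rescaled coordinate. In the state $G$, $\mathsf n-|z|^2$ has mean $0$ and variance $x$. For $\hat G$, use
$$\hat G(e^{i\theta}z,z)=q^{-1}\big[|z|^2(e^{-i\theta}-2q+q^2e^{i\theta})+q^2\big]e^{|z|^2(e^{i\theta}-1)}.$$
Evaluating and differentiating at $\theta=0$ gives
$$\operatorname{Tr}(|z|^2\hat G)=2q+qx,\qquad\operatorname{Tr}\big((\mathsf n-|z|^2)^2\hat G\big)=(1+x)(1+2q^2)+2q.$$
So the mean of $X''$ and the second moment of $\chi''$ are $O_r(\ell^{-1}+\sum_{j>J}\vartheta_j)=o(1)$.

Both $X$ and $X'$ have uniformly bounded densities, because of the independent summand $|z_2|^2$. It follows that $F_{u,\ell}(X,\chi)-F(X',\chi')\to0$ in measure. By (6.10) and the formula for $F$, this difference is bounded in $L^3$, so it tends to $0$ in $L^2$. Equivalently,
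$$\big\|\big(F_{u,\ell}-F(X',\chi')\big)(G'\otimes\Omega_r)^{1/2}\big\|_{\mathcal S_2}\to0.$$
The same holds for $v$. Hence, in trace norm,
$$F_{u,\ell}\,\mathcal K\,F_{v,\ell}=\mathcal Q_\ell\otimes\sum_rp_r\Omega_r+o(1),\qquad\mathcal Q_\ell=F(X',\chi')\,G'\,F(X',\chi').$$
The positive operator $\mathcal Q_\ell$ has bounded trace and does not depend on $\mathsf p$. By orthogonality of the $\Omega_r$, the right side has trace norm $\operatorname{Tr}\mathcal Q_\ell\sum|p_r|+o(1)$.

For $\mathsf p=1$, Lemma 10 and (6.9) show that $\operatorname{Tr}\mathcal Q_\ell\to h(1)$. Now (6.8) and (6.9) give (6.2). ∎

**Proposition 12.** Let $d<0$ be a non-integer, and put $S_\ell=P_\ell S$. Then
$$\|S_{-\ell}\|_1=\|S_\ell\|_1\sim\frac K{|\Gamma(d)|}\Big(\sum_{r\ge0}|A_r(d)|\Big)\,\ell^{c-t-2}D^{|d|}.$$

*Proof.* The kernels $S_{\pm\ell}$ are complex conjugates. For $\ell>|d|$, let $\mathsf s$ have the beta distribution with parameters $\ell+d$ and $1-d$. Then $\mathbb E\mathsf s^m=A_{\ell+m}(d)/A_\ell(d)$. Put $U_{\mathsf s}=1-\frac\ell D(1-\mathsf s|w|^2)$. By (2.3),
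$$S_\ell=A_\ell(d)\,(D/\ell)^{|d|}\ \mathbb E\,(1-U_{\mathsf s})^{-d}\circ R_{\ell,0}.$$
We have $U_{\mathsf s}=\mathsf sU+(1-\mathsf s)(1-\ell/D)$ and $\mathbb E(1-\mathsf s)^m=O(\ell^{-m})$. So Lemma 11 gives, for each fixed $r$,
$$\mathbb E\|(U_{\mathsf s}^r-U^r)\circ R_{\ell,0}\|_1=o(\ell^{-t-1}).$$

Fix an integer $M>|d|$. Since $U_{\mathsf s}<1$, Taylor's formula gives
$$(1-U_{\mathsf s})^{-d}=\sum_{r<M}A_r(d)U_{\mathsf s}^r+MA_M(d)\,U_{\mathsf s}^M\int_0^1(1-x)^{M-1}(1-xU_{\mathsf s})^{-M-d}dx.$$
The integral is a power series in $|w|^2$ with nonnegative coefficients, so it is a positive definite kernel. It is at most $\int_0^1(1-x)^{-d-1}dx=1/|d|$. Pointwise multiplication by it therefore has norm at most $1/|d|$ on the trace class.

By Lemma 11,
$$\limsup_{\ell\to\infty}\Big|\frac{\|S_\ell\|_1}{|A_\ell(d)|(D/\ell)^{|d|}K\ell^{-t-1}}-\sum_{r<M}|A_r(d)|\Big|\le\frac{M|A_M(d)|}{|d|}=O(M^d).$$
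Let $M\to\infty$. ∎

*Completion of the proof.* Fix a small $\varepsilon>0$. Choose $\varepsilon'>0$ so that $\min(n,m)\le\varepsilon'k$ implies
$$\Theta|n-m|^\rho\le\mathcal H(n,m)\le(1+\varepsilon)\Theta|n-m|^\rho.$$
The left inequality holds for all pairs, by monotonicity of $\mathcal H$.

Discard the terms of (2.3) with both $\min(n,m)>\varepsilon'k$ and $\mathcal H\ge L/2$. By Lemma 10, their total trace norm is
$$O_\varepsilon\Big(\sum_{k\gtrsim L^\gamma}k^{c-t-2}\Big)=O_\varepsilon(L^\nu)=o(L^{\nu_S}).$$
Let $S^-,S^0,S^+$ consist of the remaining terms for which $\Theta|n-m|^\rho$ lies, respectively, in
$$[0,(1-2\varepsilon)L],\qquad[(1+\varepsilon)L,(1-2\varepsilon)\omega L],\qquad[(1+\varepsilon)\omega L,\infty).$$
These sums satisfy the hypotheses of Lemma 9. By Proposition 12 and (6.1), for fixed $0<\omega_1<\omega_2$,
$$\sum_{\omega_1L\le\Theta|\ell|^\rho\le\omega_2L}\|S_\ell\|_1\sim C_S\int_{\omega_1L}^{\omega_2L}x^{\nu_S-1}dx.$$
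This evaluates $\|S^0\|_1$ up to $o(L^{\nu_S})$. It also shows that the omitted frequencies contribute $O(\varepsilon L^{\nu_S})$. Apply Lemma 9 and (4.1), and let $\varepsilon\downarrow0$. ∎

## 7. Proofs of Corollary 3 and Theorem 4

*Proof of Corollary 3.* Everything except $C_S<C_T$ follows by summing (1.1) and Theorem 2 over the windows $2^j<\log N\le2^{j+1}$ and their dilates.

For the strict inequality, note that $(1+2a_+)(1+2a_-)=1+2(x+x')$. The function $s\mapsto g((e^s-1)/2)$ vanishes at $0$ and has strictly decreasing derivative $e^s\operatorname{artanh}(e^{-s})$. It is therefore strictly subadditive, which gives
$$g(a_+)+g(a_-)>g(x+x')\qquad(x,x'>0).$$
Hence $\mathcal H(x,1-x)>\Theta$ for $0<x<1$. At the critical exponent we have $c>0$ and $\nu=1$. The beta integral now gives $C_S<C_T$. ∎

*Proof of Theorem 4.* Let $\mathcal K(z,y)$ be $(1-w)^{-c}$ or its modulus. By [HY, Theorem 2.6],
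$$\sup_{\|z\|\le1}\int_B|\mathcal K(z,y)|^r\delta(y)^s\,d\mu(y)<\infty\qquad(1\le r<\infty,\ s>-1).$$
If $z_j\to z$ weakly in $\overline B$, then $\mathcal K(z_j,\cdot)\to\mathcal K(z,\cdot)$ pointwise on $B$. By Vitali's theorem the convergence holds in every $L^r(\delta^s\mu)$. Since $\overline B$ is weakly sequentially compact, the family $\{\mathcal K(z,\cdot):z\in\overline B\}$ is compact in that space.

For each $\varepsilon>0$ there is therefore a finite sum $\mathcal K_\varepsilon=\sum_j1_{E_j}(z)\mathcal K(z_j,y)$, with Borel sets $E_j$, such that
$$\sup_z\|\mathcal K(z,\cdot)-\mathcal K_\varepsilon(z,\cdot)\|_{L^r(\delta^s\mu)}\le\varepsilon.$$

By [HY, Theorem 1.2], boundedness implies $\delta^a\in L^q_\beta$. It also implies $(b-\alpha/p)p'>-1$ if $p>1$, and $b\ge\alpha$ if $p=1$.

*Case $p>1$.* Take $r=p'$ and $s=(b-\alpha/p)p'$. Replacing $\mathcal K$ by $\mathcal K_\varepsilon$ gives a finite-rank operator. By Hölder's inequality, the error has norm at most $\varepsilon\|\delta^a\|_{L^q_\beta}$.

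*Case $p=1$, $q<\infty$.* Interchange the variables in the construction, and take $r=q$ and $s=aq+\beta$. By Minkowski's inequality, the error has norm at most $\varepsilon$.

*Case $(p,q)=(1,\infty)$.* If $c=0$, the operator has rank one. Suppose $c\ne0$. Let $\mathbf e_j$ be the standard basis, and let $V_j$ be the ball of a small fixed radius $\varepsilon$ about $\mathbf e_j/2$. Since $P$ has full support, the functions $f_j=\delta^{-b}1_{V_j}/\mu(V_j)$ are defined. They are bounded in $L^1_\alpha$, and their images are continuous on $B$.

At $\mathbf e_j/2$, the image of $f_j$ equals $(3/4)^{a-c}+O(\varepsilon)$. The image of any other $f_k$ equals $(3/4)^a+O(\varepsilon)$ there. For small $\varepsilon$, the images are therefore uniformly separated in $L^\infty$, and the operator is not compact. ∎
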